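\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\U}{\mathbb U}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\odd}[1]{\mathbf 1_{\{#1\ \mathrm{odd}\}}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\vm}{\boldsymbol m}
\newcommand{\vN}{\boldsymbol N}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{aldous}{Aldous's criterion}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[The stable limit of the randomized Karlin model]{A short proof of the stable limit theorem\\ for the randomized Karlin model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Infinite urn scheme, regular variation, stable process, Poissonization, Aldous's criterion}
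\subjclass[2020]{Primary 60F17; Secondary 60G18, 60G52}

\begin{abstract}
In the randomized Karlin model, each urn of an infinite urn scheme carries a symmetric random weight, and one adds up the weights of the urns that hold an odd number of balls. Durieu, Samorodnitsky and Wang proved that, for weights with tail index $\alpha\in(0,2)$, this process has a self-similar stable limit in finite-dimensional distributions, and in the Skorohod $J_1$-topology when $\alpha<1$. We give a short proof of their theorem. It needs no limit theorem for occupancy counts and no analysis of the large jumps. With one more inequality, we also obtain the $J_1$-convergence for $\alpha\in[1,2)$, which they left open.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $p_1\ge p_2\ge\cdots$ be positive numbers with sum one, and let $Y_1,Y_2,\dots$ be i.i.d.\ with $\P(Y_i=k)=p_k$. We think of $Y_i$ as the urn that receives ball number $i$, so that urn $k$ holds
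\[
Y_{n,k}:=\#\{i\le n: Y_i=k\}
\]
of the first $n$ balls. The survey \cite{GHP} describes the history and the uses of this scheme. Karlin \cite{Karlin} studied it under the assumption
\begin{equation}\label{eq:RVp}
\nu(x):=\#\{k: p_k\ge 1/x\}=x^\beta L(x),\quad x>0,
\end{equation}
where $\beta\in(0,1)$ and $L$ is slowly varying at infinity. One of his results is a central limit theorem for the number of urns that hold an odd number of balls.

Durieu and Wang \cite{DW16} attached to the urns i.i.d.\ symmetric weights $(\varepsilon_k)_{k\ge1}$, independent of $(Y_i)_{i\ge1}$, and considered the \emph{randomized odd-occupancy process}
\[
U_n:=\sum_{k\ge1}\varepsilon_k\odd{Y_{n,k}},\quad n\ge0.
\]
For weights $\pm1$, they showed that it scales to a fractional Brownian motion with Hurst index $\beta/2$. Durieu, Samorodnitsky and Wang \cite{DSW} then treated heavy-tailed weights, for which
\begin{equation}\label{eq:RVe}
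\lim_{x\to\infty}x^\alpha\,\P(|\varepsilon_1|>x)=C_\varepsilon\in(0,\infty)\quad\text{for some }\alpha\in(0,2).
\end{equation}
Their limit $\U^{\alpha,\beta}$, now called the \emph{Karlin stable process}, is the symmetric $\alpha$-stable process whose law is given by
\begin{equation}\label{eq:limit}
\E\exp\Big(i\sum_{j=1}^d a_j\U^{\alpha,\beta}_{t_j}\Big)
=\exp\Big(-\int_0^\infty\E\Big|\sum_{j=1}^d a_j\odd{N(rt_j)}\Big|^\alpha\beta r^{-\beta-1}\,dr\Big)
\end{equation}
for $a_j\in\R$ and $t_j\ge0$, where $N$ is a standard Poisson process. The purpose of this paper is to give a short proof of their main result.

\begin{theorem}[{\cite[Theorem 1]{DSW}}]\label{thm:1}
Assume \eqref{eq:RVp} and \eqref{eq:RVe}. Put $b_n=(n^\beta L(n))^{1/\alpha}$ and $\sigma_\varepsilon^\alpha=C_\varepsilon\int_0^\infty x^{-\alpha}\sin x\,dx$. Then, as $n\to\infty$,
\begin{equation}\label{eq:main}
\Big(\frac{U_{\floor{nt}}}{b_n}\Big)_{t\in[0,1]}\longrightarrow\sigma_\varepsilon\big(\U^{\alpha,\beta}_t\big)_{t\in[0,1]}
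\end{equation}
in finite-dimensional distributions. For $\alpha\in(0,1)$, \eqref{eq:main} also holds in distribution in $D([0,1])$ with the Skorohod $J_1$-topology.
\end{theorem}

The method also allows us to remove the restriction on $\alpha$.

\begin{theorem}\label{thm:2}
Assume \eqref{eq:RVp} and \eqref{eq:RVe}. For every $\alpha\in(0,2)$, the process $\U^{\alpha,\beta}$ has a c\`adl\`ag version, and \eqref{eq:main} holds in distribution in $D([0,1])$ with the $J_1$-topology.
\end{theorem}

\begin{remark}
For $\alpha\in[1,2)$, both assertions of Theorem \ref{thm:2} are posed as questions at the end of \cite[Section 4]{DSW}. They are recorded as open in \cite[Remark 1.3]{SWZ}, and we know of no later solution.
\end{remark}

The proof in \cite{DSW} has two parts. The first rests on a law of large numbers for the number of urns with prescribed parities at $d$ different times. That law is deduced there from a stronger result, a functional central limit theorem for a $d$-parameter random field. The second part proves tightness by splitting the weights at a threshold, showing through a Poisson approximation that the large jumps are well separated, and bounding the small ones.

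We replace both parts by a first-moment bound: a block of $o(n)$ balls reaches, on average, only $o(\nu(n))$ urns. At Poisson times the characteristic function is a product over the urns, whose limit can be read off directly. The bound shows that passing from Poisson times to deterministic times does not change this limit. The same bound, applied to the balls thrown just after a stopping time, verifies Aldous's tightness criterion when $\alpha<1$.

Several ingredients come from earlier work. Poissonization is the classical tool for this model \cite{Karlin,GHP}, and Lemma \ref{lem:urns} is an Abelian statement of the kind used in those papers. We integrate out the weights as in \cite{DSW}. The closest later results are those of Fu and Wang \cite[Section 5]{FW}, who prove finite-dimensional convergence for a set-indexed form of the Poissonized model, and of Shen, Wang and Zhang \cite{SWZ}, who obtain $\U^{\alpha,\beta}$ from a different model with independent summands by multiplying characteristic functions. Step 1 below is a computation of the latter type. Neither paper treats the return to deterministic times in the urn scheme, or tightness.

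Section \ref{sec:sums} contains one lemma on the frequencies and two standard estimates on the weights. Theorem \ref{thm:1} is proved in Section \ref{sec:proof1}. Section \ref{sec:proof2}, which is not needed for Theorem \ref{thm:1}, proves Theorem \ref{thm:2}. Section \ref{sec:disc} comments on the scope of the argument.

\section{Sums over the urns}\label{sec:sums}

Throughout, $C$ denotes a finite constant that does not depend on $n$ or $k$ and may change from line to line. Note that $b_n^\alpha=\nu(n)\to\infty$. The function
\[
V(x):=\sum_{k\ge1}(1\wedge xp_k),\quad x\ge0,
\]
is finite, nondecreasing and concave. A given block of $h$ balls reaches urn $k$ with probability at most $1\wedge hp_k$, so on average it reaches at most $V(h)$ urns.

\begin{lemma}\label{lem:urns}
Assume \eqref{eq:RVp}.
\begin{enumerate}
\item[(i)] We have $V(x)\sim\nu(x)/(1-\beta)$ as $x\to\infty$, and $V(h_n)=o(\nu(n))$ whenever $h_n=o(n)$.
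\item[(ii)] If $g$ is continuous on $(0,\infty)$ and $|g(r)|\le C(1\wedge r)$, then
\[
\lim_{n\to\infty}\frac1{\nu(n)}\sum_{k\ge1}g(np_k)=\int_0^\infty g(r)\beta r^{-\beta-1}\,dr.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Sum the identity $1\wedge xp_k=x\int_x^\infty\mathbf 1_{\{y\ge1/p_k\}}y^{-2}dy$ over $k$. Karamata's theorem \cite[Proposition 1.5.10]{BGT} gives
\[
V(x)=x\int_x^\infty \nu(y)y^{-2}\,dy\sim\frac{\nu(x)}{1-\beta}.
\]
By monotonicity, $\limsup_n V(h_n)/\nu(n)\le\lim_nV(\delta n)/\nu(n)=\delta^\beta/(1-\beta)$ for every $\delta>0$.

(ii) The measure $\mu_n:=\nu(n)^{-1}\sum_k\delta_{np_k}$ gives $[r,\infty)$ the mass $\nu(n/r)/\nu(n)\to r^{-\beta}$. Hence $(1\wedge r)\mu_n(dr)$ converges vaguely on $(0,\infty)$ to $(1\wedge r)\beta r^{-\beta-1}dr$. By (i), its total mass $V(n)/\nu(n)$ tends to $1/(1-\beta)$, which is the total mass of the limit. The convergence is therefore weak, and we apply it to the bounded continuous function $g(r)/(1\wedge r)$.
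\end{proof}

The characteristic function $\phi$ of $\varepsilon_1$ is real. It is classical \cite[Theorem 8.1.10]{BGT} that \eqref{eq:RVe} implies
\begin{equation}\label{eq:phi}
1-\phi(\theta)\sim\sigma_\varepsilon^\alpha|\theta|^\alpha\quad\text{as }\theta\to0.
\end{equation}
Also, $\P(|\varepsilon_1|>x)\le Cx^{-\alpha}$ for all $x>0$. For fixed $q>\alpha$ and all $\theta\in\R$, this gives
\begin{equation}\label{eq:trunc}
\E\big(1\wedge|\theta\varepsilon_1|^q\big)=\int_0^1\P\big(|\theta\varepsilon_1|>u^{1/q}\big)\,du\le C|\theta|^\alpha.
\end{equation}

\section{Proof of Theorem \ref{thm:1}}\label{sec:proof1}

We work with $Z_n(t):=U_{\floor{nt}}/b_n$ for all $t\ge0$.

\begin{proof}[Proof of convergence of finite-dimensional distributions]
Fix $a_1,\dots,a_d\in\R$ and $t_1,\dots,t_d\ge0$. For a vector $\vm=(m_1,\dots,m_d)$ of nonnegative integers, put $F_k(\vm):=\sum_ja_j\odd{Y_{m_j,k}}$. Then $\sum_ja_jU_{m_j}=\sum_k\varepsilon_kF_k(\vm)$, and integrating out the weights gives
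\[
\chi_n(\vm):=\E\exp\Big(\frac i{b_n}\sum_{j=1}^da_jU_{m_j}\Big)=\E\prod_{k\ge1}\phi\Big(\frac{F_k(\vm)}{b_n}\Big).
\]
We need the limit of $\chi_n(\vm_n)$, where $\vm_n:=(\floor{nt_j})_{j\le d}$.

\smallskip
\emph{Step 1: Poisson times.} Take $N$ independent of the urn scheme, and put
\[
\vN_n:=(N(nt_j))_{j\le d},\qquad F(r):=\sum_{j=1}^da_j\odd{N(rt_j)},\qquad g(r):=\E|F(r)|^\alpha.
\]
The processes $(Y_{N(t),k})_{t\ge0}$, $k\ge1$, are independent Poisson processes with rates $p_k$. So the variables $F_k(\vN_n)$ are independent, and $F_k(\vN_n)$ has the law of $F(np_k)$. Therefore
\[
\E\chi_n(\vN_n)=\prod_{k\ge1}(1-u_{n,k}),\qquad
u_{n,k}:=\E\Big[1-\phi\Big(\frac{F(np_k)}{b_n}\Big)\Big]=(1+o(1))\,\sigma_\varepsilon^\alpha\,\frac{g(np_k)}{\nu(n)}.
\]
The last equality is \eqref{eq:phi}, and the $o(1)$ is uniform in $k$ because $|F|\le\sum_j|a_j|$. The function $g$ is continuous by bounded convergence, and
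\[
g(r)\le C\,\P\big(N(r\max\nolimits_jt_j)>0\big)\le C(1\wedge r).
\]
Thus $\sup_ku_{n,k}\to0$, and Lemma \ref{lem:urns}(ii) gives the limit of $\sum_ku_{n,k}$. It follows that
\[
\lim_{n\to\infty}\E\chi_n(\vN_n)=\exp\Big(-\sigma_\varepsilon^\alpha\int_0^\infty g(r)\beta r^{-\beta-1}\,dr\Big).
\]
By \eqref{eq:limit}, this is the required limit.

\smallskip
\emph{Step 2: deterministic times.} For any $\vm$ and $\vm'$, \eqref{eq:phi} shows that $\phi(F_k(\vm)/b_n)$ and $\phi(F_k(\vm')/b_n)$ differ by at most $C/\nu(n)$. They are equal unless, for some $j$, urn $k$ receives one of the $|m_j-m_j'|$ balls thrown between times $m_j$ and $m_j'$. Since $|\prod x_k-\prod y_k|\le\sum|x_k-y_k|$ for numbers in $[-1,1]$, we get
\[
|\chi_n(\vm)-\chi_n(\vm')|\le\frac C{\nu(n)}\sum_{j=1}^dV(|m_j-m_j'|).
\]
Now $\E|N(nt_j)-\floor{nt_j}|\le\sqrt{nt_j}+1$ and $V$ is concave. By Jensen's inequality and Lemma \ref{lem:urns}(i),
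\[
|\chi_n(\vm_n)-\E\chi_n(\vN_n)|\le\frac C{\nu(n)}\sum_{j=1}^dV\big(\sqrt{nt_j}+1\big)\longrightarrow0.\qedhere
\]
\end{proof}

For tightness we use the standard criterion of Aldous \cite{Aldous}. For the form on the half-line, see \cite[Theorem 16.11]{Kallenberg} and \cite[Corollary 3.7.4]{EK}.

\begin{aldous}
Let $Z_n$ be real c\`adl\`ag processes such that $(Z_n(t))_n$ is tight for each $t\ge0$. Suppose that $Z_n(\tau_n+\delta_n)-Z_n(\tau_n)\to0$ in probability for all constants $0<\delta_n\to0$ and all uniformly bounded stopping times $\tau_n$ of $Z_n$. Then $(Z_n)_n$ is tight in $D([0,\infty))$ with the $J_1$-topology.
\end{aldous}

\begin{proof}[Proof of $J_1$-convergence when $\alpha\in(0,1)$]
The marginals are tight by the first part. Let $\F_m$ be generated by all the weights and by $Y_1,\dots,Y_m$. For $\tau_n$ and $\delta_n$ as in the criterion, $\floor{n\tau_n}$ is an $(\F_m)$-stopping time, and $\floor{n(\tau_n+\delta_n)}-\floor{n\tau_n}$ equals $\floor{n\delta_n}$ or $\floor{n\delta_n}+1$. So it is enough to prove that
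\begin{equation}\label{eq:goal}
\Delta_n:=\frac{U_{T+h}-U_T}{b_n}\longrightarrow0\quad\text{in probability}
\end{equation}
for all $(\F_m)$-stopping times $T=T_n\le Cn$ and all deterministic integers $0\le h=h_n=o(n)$. We have
\begin{equation}\label{eq:incr}
\Delta_n=\frac1{b_n}\sum_{k\ge1}\varepsilon_k(-1)^{Y_{T,k}}I_k,\qquad I_k:=\odd{Y_{T+h,k}-Y_{T,k}}.
\end{equation}
The labels $Y_{T+1},Y_{T+2},\dots$ are i.i.d.\ with law $(p_k)$ and independent of $\F_T$. Hence $(I_k)_k$ is independent of $\F_T$, and in particular of the weights, and $\E I_k\le1\wedge hp_k$. As $\alpha<1$, we may use \eqref{eq:trunc} with $q=1$. Together with Lemma \ref{lem:urns}(i), it gives
\begin{equation}\label{eq:small}
\E(1\wedge|\Delta_n|)\le\sum_{k\ge1}\E\Big(1\wedge\frac{|\varepsilon_k|}{b_n}\Big)\E I_k\le C\,\frac{V(h)}{\nu(n)}\longrightarrow0.
\end{equation}
This proves \eqref{eq:goal}, and hence tightness.

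The rest is routine and valid for every $\alpha$. By \eqref{eq:limit}, $\U^{\alpha,\beta}_t-\U^{\alpha,\beta}_s$ has the law of $|t-s|^{\beta/\alpha}\U^{\alpha,\beta}_1$, so $\U^{\alpha,\beta}$ is continuous in probability. A subsequential limit of $(Z_n)$ has the finite-dimensional distributions of $\sigma_\varepsilon\U^{\alpha,\beta}$ outside a countable set of times, and then at all times by right-continuity. Thus $Z_n$ converges in $D([0,\infty))$ to a c\`adl\`ag version of $\sigma_\varepsilon\U^{\alpha,\beta}$. This version is almost surely continuous at $t=1$, so the convergence restricts to $D([0,1])$.
\end{proof}

\section{Proof of Theorem \ref{thm:2}}\label{sec:proof2}

The condition $\alpha<1$ was used only in \eqref{eq:small}. For $\alpha\ge1$ we need cancellation in \eqref{eq:incr}, although the stopping time $T$ may depend on the signs of the weights. The next lemma limits the effect of this dependence. Its proof adapts the idea behind the factorization method of Da Prato, Kwapie\'n and Zabczyk \cite{DKZ}: write the process as a time average with a power kernel, and use H\"older's inequality to reduce to moments at fixed times.

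Let $(s_k)_{k\ge1}$ be i.i.d.\ uniform signs, independent of $(Y_i)_{i\ge1}$, and let $\G_m$ be generated by all these signs and by $Y_1,\dots,Y_m$.

\begin{lemma}\label{lem:stop}
For each $\gamma\in(0,1)$ there is a constant $C_\gamma$ such that, for all $n\ge1$, all $(\G_m)$-stopping times $T\le n$ and all finitely supported real sequences $(x_k)$,
\[
\E\Big(\sum_{k}x_ks_k(-1)^{Y_{T,k}}\Big)^2\le C_\gamma\sum_{k}x_k^2(1+np_k)^{2\gamma}.
\]
\end{lemma}

\begin{proof}
The constants in this proof depend only on $\gamma$. Put
\[
w_j:=(j+1)^{\gamma-1},\qquad c_k:=\sum_{j=0}^{n-1}w_j(1-2p_k)^j.
\]
We first check that $c_k>0$ and
\begin{equation}\label{eq:ck}
n^\gamma/c_k\le C(1+np_k)^\gamma.
\end{equation}
Let $\ell:=\lceil n/(1+4np_k)\rceil\le n$. If $p_k\le1/2$, all terms of $c_k$ are nonnegative, and $(1-2p_k)^j\ge1-2jp_k\ge1/2$ for $j<\ell$. Hence $c_k\ge\ell^\gamma/2$. If $p_k>1/2$, then $\ell=1$ and the terms alternate in sign with decreasing moduli, so $c_k\ge1-2^{\gamma-1}$. In both cases \eqref{eq:ck} follows.

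Write $\eta_k(m):=s_k(-1)^{Y_{m,k}}$ and $G_m:=\sum_kx_k\eta_k(m)/c_k$. Since $\E(\eta_k(T+j)\mid\G_T)=(1-2p_k)^j\eta_k(T)$, the definition of $c_k$ gives
\[
W:=\sum_kx_k\eta_k(T)=\E\Big(\sum_{j=0}^{n-1}w_jG_{T+j}\Bigm|\G_T\Big).
\]
Let $q:=2/\gamma>2$ and let $q'$ be its conjugate exponent. Then $(1-\gamma)q'<1$, so that $(\sum_{j<n}w_j^{q'})^{q/q'}\le Cn^{\gamma q-1}$. By the inequalities of Jensen and H\"older, and because $T\le n$,
\[
\E|W|^q\le Cn^{\gamma q-1}\,\E\sum_{j=0}^{n-1}|G_{T+j}|^q\le Cn^{\gamma q-1}\sum_{m=0}^{2n-1}\E|G_m|^q.
\]
At a fixed time $m$, the $\eta_k(m)$ are i.i.d.\ uniform signs. Khintchine's inequality therefore gives $\E|G_m|^q\le C(\sum_kx_k^2/c_k^2)^{q/2}$. Hence
\[
\E W^2\le(\E|W|^q)^{2/q}\le C\sum_kx_k^2(n^\gamma/c_k)^2,
\]
and \eqref{eq:ck} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
By Section \ref{sec:proof1}, it suffices to prove \eqref{eq:goal}. By symmetry, we may assume that $\varepsilon_k=s_k|\varepsilon_k|$, with $(s_k)$ independent of $(|\varepsilon_k|)$ and $(Y_i)$.

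In \eqref{eq:incr}, the factors $\varepsilon_k(-1)^{Y_{T,k}}$ are $\F_T$-measurable and $(I_k)$ is independent of $\F_T$. So the law of $\Delta_n$ does not change if we replace $(I_k)$ by a copy $(I_k')$ that is independent of everything else. Condition on $(I_k')$ and $(|\varepsilon_k|)$. Then $T$ is a $(\G_m)$-stopping time, and at most $h$ of the numbers $x_k:=|\varepsilon_k|I_k'/b_n$ are nonzero. Apply Lemma \ref{lem:stop} with $\gamma=\beta/2$ and with $\lceil Cn\rceil$ in place of $n$, and then \eqref{eq:trunc} with $q=2$. With $\rho:=\alpha\gamma<\beta$, this gives
\begin{equation}\label{eq:large}
\E(1\wedge\Delta_n^2)\le\E\Big(1\wedge C\sum_{k\ge1}I_k'\,\frac{\varepsilon_k^2(1+np_k)^{2\gamma}}{b_n^2}\Big)
\le\frac C{\nu(n)}\sum_{k\ge1}(1\wedge hp_k)(1+np_k)^\rho.
\end{equation}

Let $H:=h\vee\sqrt n$, so that $H\to\infty$ and $H=o(n)$. Once $H\le n$, the $k$-th term of the last sum is at most $2(n/H)^\rho\big(Hp_k\wedge(Hp_k)^\rho\big)$. Moreover, by Lemma \ref{lem:urns}(i) and Karamata's theorem \cite[Proposition 1.5.8]{BGT},
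\[
\sum_{k\ge1}\big(Hp_k\wedge(Hp_k)^\rho\big)=V(H)+\rho H^\rho\int_0^H\nu(y)y^{-\rho-1}\,dy\sim\Big(\frac1{1-\beta}+\frac\rho{\beta-\rho}\Big)\nu(H).
\]
Fix $\rho'\in(\rho,\beta)$. Potter's bound \cite[Theorem 1.5.6]{BGT} gives $\nu(H)/\nu(n)\le2(H/n)^{\rho'}$ for large $n$. So the right-hand side of \eqref{eq:large} is at most $C(H/n)^{\rho'-\rho}$, which tends to zero.
\end{proof}

\section{Discussions}\label{sec:disc}

Parity plays almost no role in Section \ref{sec:proof1}. Let $f$ be any bounded function on the nonnegative integers with $f(0)=0$, and consider $\sum_k\varepsilon_kf(Y_{n,k})$. Steps 1 and 2 apply unchanged, with $f(N(rt_j))$ in place of the indicator in \eqref{eq:limit}. The bound \eqref{eq:small} holds with $I_k$ replaced by the indicator that urn $k$ receives one of the $h$ balls. The limit is continuous in probability, since $\E|f(N(rt))-f(N(rs))|^\alpha\le C(1\wedge r|t-s|)$. So Theorem \ref{thm:1} holds for every such $f$, including the occupancy process $f(m)=\mathbf 1_{\{m>0\}}$ discussed in \cite[Section 5]{DSW}. In contrast, Lemma \ref{lem:stop} does use parity, through the formula for $\E(\eta_k(T+j)\mid\G_T)$.

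The paper \cite{DSW} contains two further results: the central limit theorem for the multiparameter parity counts, and the fact that the increments of $\U^{\alpha,\beta}$ are generated by a positive flow. The proof above neither uses nor reproves them.

\end{document}
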